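\documentclass[10pt,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Irrationality of bielliptic and quasi-bielliptic surfaces]{\bf The degree of irrationality of bielliptic and quasi-bielliptic surfaces in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
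We compute the degree of irrationality of every bielliptic and quasi-bielliptic surface over an algebraically closed field. Such a surface is the quotient of a product of two curves by a finite group scheme. Its degree of irrationality is two if this group scheme is killed by $2$, and it is three otherwise. The stable degree of irrationality takes the same value. The complex case of the computation is due to Yoshihara and Mason. Over $\cc$ the order of the canonical bundle determines the answer, and we show that this fails in characteristics $2$ and $3$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A basic problem in birational geometry is to measure how far a given variety is from being rational. The \emph{degree of irrationality} $\irr(X)$ of an $n$-dimensional variety $X$, introduced by Moh and Heinzer \cite{MH}, is the least degree of a dominant rational map $X\dashrightarrow\pp^n$. Here the degree is that of the extension of function fields, which is allowed to be inseparable. For curves this is the gonality. Already for surfaces exact values are hard to find, and the natural program is to work through the Enriques--Kodaira classification. See \cite{BDELU} and the survey \cite{CM} for background.

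Over $\cc$, this program has been completed for the irregular surfaces of Kodaira dimension zero. The last cases of Abelian surfaces were treated by Lee \cite{Lee} and Huang--Jiang--Yang \cite{HJY}. Bielliptic surfaces were studied by Yoshihara \cite{Yos96, Yos00}, who settled six of the seven families. The family with group $\zz/4\zz\times\zz/2\zz$ was settled by Mason in 2025; see the accounts in \cite[\S 1.2]{CM} and \cite{Mor}. The outcome is that a complex bielliptic surface $Y$ has $\irr(Y)=2$ if $2K_Y\sim0$, and $\irr(Y)=3$ otherwise.

We solve the same problem over an algebraically closed field $k$ of arbitrary characteristic $p\geq0$. Let $Y$ be a minimal smooth projective surface over $k$ with Kodaira dimension zero and Betti numbers $b_1=b_2=2$. Bombieri and Mumford \cite{BM2, BM3} proved that
\[
Y=(C\times F)/G,
\]
where $F$ is an elliptic curve and $G$ is a finite subgroup scheme of $F$ acting faithfully on a curve $C$ of arithmetic genus one. The surface is \emph{bielliptic} if $C$ is smooth and \emph{quasi-bielliptic} if $C$ has a cusp. In characteristics $2$ and $3$ the action of $G$ may be wild and $G$ may be nonreduced. The quasi-bielliptic surfaces, which exist only in these characteristics, are covered by rational curves.

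\begin{theorem}\label{main}
Let $Y=(C\times F)/G$ be a bielliptic or quasi-bielliptic surface over an algebraically closed field. Then $\irr(Y)=2$ if $G$ is killed by $2$, and $\irr(Y)=3$ otherwise.
\end{theorem}

For $k=\cc$ this is the theorem of Yoshihara and Mason, and we claim no novelty for that case. To our knowledge the statement is new for $p>0$. Its main content is in characteristics $2$ and $3$, but the proof is uniform and does not use the complex case.

The \emph{stable degree of irrationality} of $X$ is the minimum of $\irr(X\times\pp^m)$ over all $m\geq0$. Our lower bound applies to these products as well, so the proof of Theorem \ref{main} also gives the following.

\begin{corollary}\label{stable}
If $Y$ is bielliptic or quasi-bielliptic, then $\irr(Y\times\pp^m)=\irr(Y)$ for every $m\geq0$.
\end{corollary}

We can also say exactly when the complex criterion in terms of $K_Y$ remains valid.

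\begin{corollary}\label{canonical}
Let $Y$ be as in Theorem \ref{main}. If $\irr(Y)=2$, then $2K_Y\sim0$. The surfaces with $2K_Y\sim0$ and $\irr(Y)=3$ are exactly those for which either
\begin{enumerate}
\item $p=2$ and $G=\zz/4\zz$, or
\item $p=3$, the order of $G$ is divisible by $3$, and $G$ does not contain $\mu_3$.
\end{enumerate}
\end{corollary}

For instance, in characteristic $2$ the bielliptic surfaces with groups $\zz/2\zz$ and $\zz/4\zz$ both have trivial canonical bundle, and their degrees of irrationality are two and three, respectively.

We construct the maps on $C\times F$ and bound their degrees there. The main construction starts from a plane cubic model of $C$ on which $G$ acts linearly. We move this cubic by a $G$-equivariant family of projective transformations parametrized by $F$. The existence of such a family is Hilbert's Theorem 90, and Riemann--Roch on $F/G$ bounds its poles. This requires no diagonalization of the action, so it covers wild and infinitesimal groups.

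One group needs a different map, which sends a pair of conjugate points in the plane to the line through them. This can be viewed as a case of Moretti's construction of rational maps from rank two bundles with three sections \cite{Mor}, the bundle being the direct image of a line bundle on a double cover. Mason's treatment of the corresponding complex family is in the same spirit \cite[Introduction]{Mor}. For the lower bound we need to know how an involution of $Y$ acts on $G$. Automorphisms of these surfaces were determined by Bennett--Miranda \cite{BeM} over $\cc$ and by Martin \cite{Mar} in general. We give a direct proof of the one statement that we use.

The paper is organized as follows. Section \ref{prelim} recalls the Bombieri--Mumford classification and divides the surfaces into three cases. In Section \ref{exponent} we bound $\irr(Y)$ when $G$ is killed by $2$ or by $3$. Section \ref{fixed} treats the case in which $G$ fixes a smooth point of $C$, and Section \ref{last} treats the remaining group $\mu_4\times\zz/2\zz$. In Section \ref{double} we rule out maps of degree two when $G$ is not killed by $2$. The theorem and its corollaries are proved in \S\ref{proofs}.

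\section{Preliminaries}\label{prelim}

Throughout, fixed points, stabilizers and invariants are taken in the sense of group schemes, and $|G|$ is the length of $G$. We identify $\mu_n$ with $\zz/n\zz$ when $p\nmid n$. The following result is in \cite[\S 3]{BM2} for smooth $C$ and in \cite[\S 2]{BM3} for cuspidal $C$. Over $\cc$ it goes back to Bagnera and de Franchis.

\begin{theorem}[Bombieri--Mumford]\label{BM}
Let $Y$ be bielliptic or quasi-bielliptic. Then $Y\cong(C\times F)/G$, where $F$ is an elliptic curve and $G\subset F$ is a finite subgroup scheme that acts on $F$ by translations and acts faithfully on $C$. One of the following holds.
\begin{enumerate}
\item The curve $C$ is smooth of genus one and $G=\zz/n\zz\times T$. The factor $\zz/n\zz$ fixes a point of $C$, the factor $T$ acts on $C$ by translations, and the possibilities are:
\begin{itemize}
\item $n\in\{2,3,4,6\}$ and $T=0$;
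\item $n=2$ and $T=\mu_2$;
\item $n=3$, $T=\zz/3\zz$ and $p\neq3$;
\item $n=4$, $T=\zz/2\zz$ and $p\neq2$.
\end{itemize}
\item The curve $C$ is a cuspidal cubic, $p=3$, and $G$ is one of
\[
\mu_3,\quad \alpha_3,\quad F[3],\quad \mu_3\times\zz/2\zz,\quad \alpha_3\times\zz/2\zz.
\]
\item The curve $C$ is a cuspidal cubic, $p=2$, and $G$ is one of
\[
\mu_2,\quad \alpha_2,\quad F[2],\quad \mu_2\times\zz/3\zz,\quad \alpha_2\times\zz/3\zz,\quad \mu_4,\quad \mu_4\times\zz/2\zz.
\]
\end{enumerate}
\end{theorem}

In the cuspidal case we use only the abstract list of groups, together with the following fact. The smooth locus of a cuspidal cubic is an affine line, and we let $t$ be a coordinate on it.

\begin{fact}[{\cite[Prop.\ 6]{BM3}}]\label{autcusp}
Let $C$ be a cuspidal cubic in characteristic $3$ and let $R$ be a $k$-algebra. Every automorphism of $C_R$ has the form
\[
t\longmapsto at+b+ct^3,\qquad a\in R^\times,\quad b,c\in R,\quad c^3=0.
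\]
\end{fact}

The action of $G$ on $C\times F$ is free, so $C\times F\to Y$ is a $G$-torsor and has degree $|G|$. Put $B=F/G$ and let $q:F\to B$ be the quotient map. The two projections induce maps
\[
\pi:Y\longrightarrow B,\qquad \beta:Y\longrightarrow C/G.
\]
The map $\pi$ is the Albanese fibration, and its base change along $q$ is $C\times F\to F$. The curve $C/G$ is rational. This follows from the Hurwitz formula if $C$ is smooth and from L\"uroth's theorem if $C$ is cuspidal.

The dualizing sheaf $\omega_C$ is trivial. Let
\[
\chi:\Aut_C\longrightarrow\mathbb{G}_m
\]
be the character by which the automorphism group scheme of $C$ acts on the line $H^0(C,\omega_C)$.

\begin{lemma}\label{character}
If a subgroup $\mu_n\subset G$ fixes a smooth point of $C$, then $\chi$ is faithful on $\mu_n$.
\end{lemma}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal of the fixed point. Evaluation identifies $H^0(C,\omega_C)$ with $\mathfrak{m}/\mathfrak{m}^2$. Thus the kernel of $\chi$ in $\mu_n$ acts trivially on every $\mathfrak{m}^j/\mathfrak{m}^{j+1}$. This kernel is linearly reductive, so it acts trivially on every $\oo_C/\mathfrak{m}^j$, and hence on $C$. It is therefore trivial.
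\end{proof}

\begin{lemma}\label{cuspfixed}
Suppose that $C$ is cuspidal.
\begin{enumerate}
\item If $G$ contains $\zz/\ell\zz$ for a prime $\ell\neq p$, then $G$ fixes a smooth point.
\item Any subgroup of $G$ isomorphic to $\mu_p$ or $\mu_4$ fixes a smooth point.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ preserves the smooth locus $\af^1$. Since $G$ is commutative, it also preserves the fixed scheme in $\af^1$ of each of its subgroups. An automorphism of $\af^1$ of prime order $\ell\neq p$ has a single reduced point as its fixed scheme, and this proves (1).

An action of $\mu_p$ is given by a nonzero vector field $D=P(t)\partial_t$ with $D^p=D$, and its fixed scheme is $\{P=0\}$. The polynomial $P$ is not constant, because $\partial_t^p=0$. So $\mu_p$ has a fixed point. The group $\mu_4$ occurs only for $p=2$. For its subgroup $\mu_2$, the equation $D^2=D$ reads $PP'=P$. Thus $P'=1$, and the fixed scheme of $\mu_2$ is finite, reduced and nonempty. The connected group $\mu_4$ acts trivially on it.
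\end{proof}

Comparing Lemma \ref{cuspfixed} with the lists in Theorem \ref{BM}, we obtain the division into cases on which the rest of the paper is based.

\begin{corollary}\label{cases}
At least one of the following holds:
\begin{enumerate}
\item $G$ is killed by $2$ or by $3$;
\item $G$ fixes a smooth point of $C$;
\item $G=\mu_4\times\zz/2\zz$, and $\mu_4$ fixes a smooth point of $C$.
\end{enumerate}
\end{corollary}

We end the section with a form of Hilbert's Theorem 90 in which the poles are controlled. We regard a finite subgroup scheme $H\subset F$ as an effective divisor of degree $|H|$, and we write
\[
L(H)=\{\varphi\in k(F)^\times:\dv(\varphi)+H\geq0\}\cup\{0\}.
\]

\begin{lemma}\label{ninety}
Let $V$ be a finite-dimensional representation of $H$. Then $V\otimes k(F)$ has a $k(F)$-basis consisting of $H$-invariant elements of $V\otimes L(H)$.
\end{lemma}

\begin{proof}
The bundle $V\otimes\oo_F$ descends to a bundle $\mathcal{V}$ on the elliptic curve $F/H$. The divisor $H$ is the pullback of the origin $[0]$. So the invariant elements of $V\otimes L(H)$ are the global sections of $\mathcal{W}=\mathcal{V}\otimes\oo([0])$.

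Since $H$ is commutative and $k$ is algebraically closed, $V$ has an invariant filtration with one-dimensional quotients. Each quotient descends to a line bundle whose pullback to $F$ is trivial, and which therefore has degree zero. Hence $\mathcal{W}$ has a filtration by subbundles $\mathcal{W}_i$ whose successive quotients are line bundles of degree one. Such a line bundle has $h^0=1$ and $h^1=0$. It follows that $H^1(\mathcal{W}_i)=0$ for all $i$, so a nonzero section of $\mathcal{W}_i/\mathcal{W}_{i-1}$ lifts to $\mathcal{W}_i$. These lifts form a basis of the generic fiber of $\mathcal{W}$.
\end{proof}

\section{The case of exponent two or three}\label{exponent}

Here the bound comes from the fibration $\beta$, by the standard relation between the period and the index of a curve of genus one.

\begin{proposition}\label{index}
If $G$ is killed by $n\in\{2,3\}$, then $\irr(Y)\leq n$.
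\end{proposition}

\begin{proof}
First, $G$ acts freely on a dense open subset of $C$. Indeed, the stabilizer of a geometric generic point is the product of a subgroup of $G(k)$ and a connected subgroup, and the latter is trivial or a Frobenius kernel of $F$. So the stabilizer is defined over $k$. It then acts trivially on $C$, and it is trivial because the action is faithful.

Let $K=k(C/G)$. The generic fiber of $C\to C/G$ is thus a $G$-torsor over $K$, and the generic fiber $Y_K$ of $\beta$ is the twist of $F$ by this torsor. Translation by $F[n]$ preserves the class of $\oo_F(n[0])$. Therefore the map $F\to\pp^{n-1}$ given by this line bundle is equivariant for a projective action of $G\subset F[n]$. Twisting gives a map from $Y_K$ to a Severi--Brauer variety over $K$, which is $\pp^{n-1}_K$ by Tsen's theorem.

It follows that $Y_K$ carries a line bundle of degree $n$. The ratio $w$ of two independent sections satisfies $[k(Y):K(w)]\leq n$. Since $C/G$ is rational, $K(w)$ is purely transcendental over $k$.
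\end{proof}

\section{The case of a fixed point}\label{fixed}

\begin{proposition}\label{plane}
If $G$ fixes a smooth point of $C$, then $\irr(Y)\leq3$.
\end{proposition}

\begin{proof}
Let $o$ be the fixed point. Then $G$ acts linearly on $V=H^0(C,\oo_C(3o))^\vee$, and $C$ embeds equivariantly as a cubic $\{Q=0\}$ in the plane of lines in $V$.

Fix a basis of $V$, and let $S$ be the $3\times3$ matrix whose columns are the vectors provided by Lemma \ref{ninety} for $H=G$. Its entries lie in $L(G)$, its determinant is not identically zero, and
\begin{equation}\label{equivariance}
S(f+\gamma)=\gamma\, S(f)\qquad\text{for }\gamma\in G.
\end{equation}
Choose a dense open set $B^\circ\subset B$ such that $S$ is regular and invertible on $F^\circ=q^{-1}(B^\circ)$. The map
\[
\Phi:C\times F^\circ\longrightarrow\pp^2\times F^\circ,\qquad \Phi(c,f)=\big(S(f)^{-1}c,\ f\big),
\]
is a closed embedding. By \eqref{equivariance}, it is equivariant when $G$ acts trivially on the factor $\pp^2$. Hence it descends to a closed embedding
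\[
(\varphi,\pi):\pi^{-1}(B^\circ)\longrightarrow\pp^2\times B^\circ.
\]

We claim that $\varphi$ is dominant. Otherwise the closure of its image is an integral curve $Z$, and the embedding identifies $\pi^{-1}(B^\circ)$ with $Z\times B^\circ$. Looking at a fiber gives $Z\cong C$, so $Y$ is birational to $C\times B$. If $C$ is smooth this contradicts $b_1(Y)=2$. If $C$ is cuspidal it makes $Y$ birationally ruled, which contradicts $\kappa(Y)=0$. This proves the claim.

The image of $\Phi$ is the part over $F^\circ$ of the divisor
\[
\{(z,f):Q(S(f)z)=0\}\subset\pp^2\times F.
\]
This divisor is cut out by a nonzero section of $\oo_{\pp^2}(3)\boxtimes\oo_F(3G)$, so its fiber over the generic point of $\pp^2$ has length $3|G|$. Thus the composition $C\times F\to Y\dashrightarrow\pp^2$ has degree at most $3|G|$, and $\deg\varphi\leq3$.
\end{proof}

\begin{remark}
Here is the construction for the wild group $G=\zz/4\zz$ in characteristic $2$. Take $C:y^2+y=x^3$ and the generator
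\[
\gamma(x,y)=(x+1,\ y+x+\omega),\qquad \omega^2+\omega=1.
\]
Lemma \ref{ninety} gives $a,b\in L(G)$ with $\gamma^*a=a+1$ and $\gamma^*b=b+a+\omega$. The functions $u=x+a$ and $v=y+b+ua$ are invariant, and the equation of $C$ becomes
\[
v^2+v+u^3+(a^2+a)(u^2+u)+(b^2+b+a^3)=0.
\]
The coefficients $a^2+a$ and $b^2+b+a^3$ are functions on $B$ whose only poles are at the origin, of orders two and three. So for general $(u,v)$ the equation has three solutions in $B$.
\end{remark}

\section{The case $G=\mu_4\times\zz/2\zz$}\label{last}

In this section $G=\mu_4\times\langle h\rangle$, where $h$ has order two and $\mu_4$ fixes a smooth point $o\in C$. The surface is bielliptic for $p\neq2$ and quasi-bielliptic for $p=2$. We first show that the same equations describe both cases.

\subsection{A normal form}

\begin{lemma}\label{normal}
After possibly changing $h$, we may assume that $C$ is the cubic $y^2=x^3+x$, that $x$ and $y$ have $\mu_4$-weights $2$ and $1$, and that
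\begin{equation}\label{haction}
h(x,y)=\left(\frac1x,\ -\frac{y}{x^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{character}, we can normalize the weights in $\zz/4\zz$ so that the cotangent line at $o$ has weight $1$. Since $\mu_4$ is linearly reductive, $H^0(C,\oo_C(3o))$ has a basis of eigenvectors $1,x,y$ with pole orders $0,2,3$. Their weights are $0,2,1$. The Weierstrass relation between $x$ and $y$ is unique up to a scalar, so it is homogeneous of weight $2$. After scaling it reads
\[
y^2=x^3+cx.
\]

Any automorphism of $C$ that commutes with $\mu_4$ and fixes $o$ preserves the three eigenlines. It therefore has the form
\begin{equation}\label{diagonal}
(x,y)\longmapsto(\lambda x,\nu y),\qquad \nu^2=\lambda^3,\quad c\nu^2=c\lambda.
\end{equation}
If $h$ fixed $o$, then $h^2=1$ would give $\lambda=1$ and $\nu=\pm1$. Then $h$ would act as an element of $\mu_4(k)$, contrary to faithfulness. So $h(o)$ is a second smooth fixed point of $\mu_4$. The only candidate is $(0,0)$, and its smoothness means that $c\neq0$. We rescale so that $c=1$.

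Let $h_0$ be translation by the smooth point $(0,0)$. It is given by \eqref{haction}, it is an involution, and it commutes with $\mu_4$. The automorphism $h_0h$ fixes $o$, so it has the form \eqref{diagonal} with $\lambda=\nu^2$ and $\nu^4=1$. Thus $h_0h\in\mu_4(k)$, and we may replace $h$ by $h_0$.
\end{proof}

\subsection{Construction of the map}

Let $r:F\to F/\mu_4$ be the quotient map, and let $\tau=r(h)$, which is a point of order two. Applying Lemma \ref{ninety} to two characters of $\mu_4$, we find nonzero functions $a,b\in L(\mu_4)$ such that $ax$ and $by$ are $\mu_4$-invariant on $C\times F$. They come from sections of line bundles of degree one on $F/\mu_4$, so
\[
\dv(a)=r^*\big([P_a]-[0]\big),\qquad \dv(b)=r^*\big([P_b]-[0]\big)
\]
for some points $P_a$ and $P_b$. The functions $1,a,b$ have different weights, so no two are proportional. Hence $0,P_a,P_b$ are distinct. Set
\[
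a'=h^*a,\qquad b'=h^*b,\qquad \Delta=ab'+a'b.
\]
We have $\Delta\neq0$. Otherwise $\dv(a/b)=r^*([P_a]-[P_b])$ would be invariant under $h$, which would force $P_a+\tau=P_a$.

Consider the point $(ax,by)$ of the affine plane and its conjugate under $h$. The line through these two points has coefficients $U,V$ determined by
\begin{equation}\label{system}
U\,ax+V\,by=1,\qquad U\,\frac{a'}{x}-V\,\frac{b'y}{x^2}=1.
\end{equation}
This system has determinant $-\Delta y/x\neq0$, and its solution is
\begin{equation}\label{solution}
U=\frac{bx^2+b'}{\Delta x},\qquad V=\frac{a'-ax^2}{\Delta y}.
\end{equation}
The coefficients in \eqref{system} are $\mu_4$-invariant, and $h$ exchanges the two equations. Therefore $U$ and $V$ are $G$-invariant, and they define a rational map $\varphi:Y\dashrightarrow\af^2$.

\begin{lemma}\label{dominant}
The map $\varphi$ is dominant.
\end{lemma}

\begin{proof}
Let $e\geq1$ be the ramification index of $r$. At the origin of $F$, the function $b$ has order $-e$. Since
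\[
\dv(b')=r^*\big([P_b+\tau]-[\tau]\big)
\]
and $\tau\neq0$, the function $b'$ has order $0$ or $e$ there. So $b'/b$ has a zero at the origin and $bb'(b-b')^2$ has a pole. In particular, neither is constant.

Let $\Gamma\subset C\times F$ be an irreducible curve that dominates $F$ and on which $x^2=-b'/b$. The function $x$ is not constant on $\Gamma$. Hence $x$, $y$ and $\Delta$ are units at the generic point of $\Gamma$, and $U$ and $V$ are regular there. On $\Gamma$ we have $U=0$ by \eqref{solution}, and then $V=1/(by)$ by \eqref{system}. Consequently,
\[
V^{-4}=b^4x^2(x^2+1)^2=-bb'(b-b')^2\qquad\text{on }\Gamma,
\]
so $V$ is not constant on $\Gamma$.

Thus the closure of the image of $\varphi$ contains the line $U=0$. This closure is irreducible, and it is not equal to that line because $U$ is not identically zero. So it is the whole plane.
\end{proof}

\begin{proposition}\label{secant}
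The map $\varphi$ has degree at most three. In particular, $\irr(Y)\leq3$.
\end{proposition}

\begin{proof}
Let $W$ be a dense open subset of the smooth locus of $C\times F$ on which $x,y,a,b,a',b',\Delta$ are all regular and nowhere zero. By Lemma \ref{dominant}, the fiber of $(U,V):W\to\af^2$ over a general point $(u,v)$ is a finite scheme of length $8\deg\varphi$. The determinant of \eqref{system} is a unit on $W$, so this fiber is defined by the two equations \eqref{system} with $(u,v)$ in place of $(U,V)$.

Let $\widetilde{C}$ be the normalization of $C$. The function $1-uax-vby$ is a nonzero section of $\oo_{\widetilde C}(3o)\boxtimes r^*\oo([0])$. Its zero divisor $D_1$ on $\widetilde{C}\times F$ has bidegree $(3,4)$, and so does $D_2=h^*D_1$. The fiber is $D_1\cap D_2\cap W$, and
\[
D_1\cdot D_2=3\cdot4+4\cdot3=24.
\]

Write $D_i=R+D_i'$, where $R$ is the largest effective divisor contained in both $D_1$ and $D_2$. Since the fiber is finite, $R$ does not meet $W$. A connected algebraic group acts transitively on $\widetilde{C}\times F$, so every effective divisor on this surface is nef. We conclude that
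\[
8\deg\varphi\leq D_1'\cdot D_2'\leq D_1\cdot D_2=24.\qedhere
\]
\end{proof}

\section{Maps of degree two}\label{double}

We return to an arbitrary bielliptic or quasi-bielliptic surface $Y$. We show that a map of degree two produces an involution that inverts the Albanese curve, and that such an involution exists only if $G$ is killed by $2$.

For $s\in F$, let $\tau_s$ be the automorphism $[c,f]\mapsto[c,f+s]$ of $Y$. It satisfies $\pi\circ\tau_s=\pi+q(s)$. We identify the fiber $\pi^{-1}(0)$ with $C$ by $c\mapsto[c,0]$. For $\gamma\in G$, the automorphism $\tau_\gamma$ preserves this fiber and acts on it as $\gamma^{-1}$.

\subsection{Reduction to involutions}

\begin{lemma}\label{involution}
For every $m\geq0$ we have $\irr(Y\times\pp^m)\geq2$. If equality holds, then $Y$ has an automorphism $\iota$ with $\iota^2=1$ and $\pi\circ\iota=-\pi$.
\end{lemma}

\begin{proof}
Put $X=Y\times\pp^m$, and write $\pi$ also for the map $X\to B$. A variety with a birational or purely inseparable dominant map to a projective space is unirational. But $X$ is not unirational, since it maps onto an elliptic curve. So $\irr(X)\geq2$, and a map $X\dashrightarrow\pp^{m+2}$ of degree two must be separable.

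Let $j$ be the birational covering involution of such a map. The map $\pi+\pi\circ j$ from $X$ to $B$ is invariant under $j$. It therefore factors through $\pp^{m+2}$, so it is a constant $b_0$. After conjugating $j$ by $\tau_s\times\mathrm{id}$, where $2q(s)=b_0$, we may assume that $\pi\circ j=-\pi$.

Next we show that $j$ descends to $Y$. Let $K=k(B)$, and regard $L=k(Y)$ as an extension of $K$ through $\pi$. This extension is separable, because the generic fiber of $\pi$ is geometrically integral. Let $C'$ be the generic fiber of $-\pi:Y\to B$. It is a regular curve of arithmetic genus one over $K$, and $C'_L$ is again regular because $L/K$ is separable. The composition of $j$ with the projection to $Y$ gives a rational map
\[
\pp^m_L\dashrightarrow C'_L.
\]
If this map were not constant, its restriction to some line would not be constant. L\"uroth's theorem would then give $C'_L\cong\pp^1_L$, which has the wrong genus. So the map is constant. Since $L$ is algebraically closed in $k(X)$, this means that $j^*L\subset L$.

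Thus $j$ induces a birational involution $\iota$ of $Y$ with $\pi\circ\iota=-\pi$. It is biregular because $Y$ is a minimal surface of Kodaira dimension zero.
\end{proof}

\begin{lemma}\label{inversion}
Suppose that $G$ is not killed by $2$, and let $\iota$ be as in Lemma \ref{involution}. Then the restriction $g$ of $\iota$ to $C=\pi^{-1}(0)$ satisfies $g^2=1$ and
\begin{equation}\label{inverts}
g\gamma g=\gamma^{-1}
\end{equation}
for every $k$-algebra $R$ and every $\gamma\in G(R)$.
\end{lemma}

\begin{proof}
Consider the morphism
\[
\psi:F\times Y\longrightarrow Y,\qquad \psi(s,y)=\psi_s(y)=\tau_s\,\iota\,\tau_s\,\iota(y).
\]
We have $\pi\circ\psi_s=\pi$ for every $s$, and $\psi_0$ is the identity.

\begin{claim}
There is a point $y_0\in C$ such that $\psi(F\times\{y_0\})$ is a point.
\end{claim}

If $C$ is cuspidal, take $y_0$ to be the cusp, which every $\psi_s$ fixes. Suppose that $C$ is smooth. By Theorem \ref{BM} and our hypothesis, $G$ is a constant group, and some point $y_0\in C$ has a nontrivial stabilizer. For $c\in C$, let $A_c$ be the image of $\{c\}\times F$ in $Y$. These curves are the reduced fibers of $\beta$, and $A_c$ has degree $[G:G_c]$ over $B$.

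The curve $\psi_s(A_{y_0})$ is algebraically equivalent to $A_{y_0}$, so $\beta$ contracts it. It is therefore the curve $A_c$ with $c=\psi_s(y_0)$. Comparing degrees over $B$ shows that $G_c\neq1$. Only finitely many points of $C$ have a nontrivial stabilizer, and $F$ is connected, so the claim follows.

By the rigidity lemma \cite[\S 4]{Mum}, $\psi(s,y)=\psi(0,y)=y$. In other words, $\iota\tau_s\iota=\tau_{-s}$ as morphisms $F\times Y\to Y$. Restricting to $G\times C$ gives \eqref{inverts}.
\end{proof}

\subsection{Nonexistence of the involution}

\begin{proposition}\label{lower}
If $G$ is not killed by $2$, then $\irr(Y\times\pp^m)\geq3$ for every $m\geq0$.
\end{proposition}

\begin{proof}
Suppose not, and let $g$ be the automorphism given by Lemmas \ref{involution} and \ref{inversion}. We treat the three cases of Theorem \ref{BM} in turn.

Assume first that $C$ is smooth. Then $G$ contains an element $\gamma$ of order $3$ or $4$ that fixes a point of $C$. It acts on $\Pic^0(C)$ with the same order. The endomorphism ring of $\Pic^0(C)$ has no zero divisors and $g^2=1$, so $g$ acts on $\Pic^0(C)$ as $\pm1$. In particular, it commutes there with $\gamma$. Now \eqref{inverts} says that $\gamma^2$ acts trivially on $\Pic^0(C)$, a contradiction.

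Next assume that $C$ is cuspidal and $p=2$. Then $G$ contains $\mu_n$ with $n=3$ or $n=4$. By Lemmas \ref{cuspfixed} and \ref{character}, $\chi$ is faithful on $\mu_n$. On the other hand, $\chi$ is invariant under conjugation, so \eqref{inverts} gives $\chi^2=1$ on $G$. This is again a contradiction.

Finally, assume that $C$ is cuspidal and $p=3$. Here $\chi$ can be trivial on $G$, and we use the smoothness of $Y$. By \eqref{inverts} and our hypothesis, $g\neq1$. So $g$ is an involution of $\af^1$, and after translating $t$ we have $g(t)=-t$. Let $\gamma\in G(R)$, and write $\gamma(t)=at+b+ct^3$ as in Fact \ref{autcusp}. Then $g\gamma g(t)=at-b+ct^3$. Using $c^3=0$, we get
\[
\gamma\big(g\gamma g(t)\big)=(b-ab-cb^3)+a^2t+ac(1+a^2)\,t^3.
\]
By \eqref{inverts} this equals $t$. Hence $a^2=1$ and $2ac=0$, so $c=0$.

Thus $G$ acts by affine transformations, and its action lifts to the normalization $\pp^1$ of $C$. We obtain a finite birational morphism
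\[
(\pp^1\times F)/G\longrightarrow Y.
\]
It is an isomorphism because $Y$ is normal. But its base change along the torsor $C\times F\to Y$ is $\pp^1\times F\to C\times F$, which is not an isomorphism. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

For every $m\geq0$ we have $\irr(Y\times\pp^m)\leq\irr(Y)$. If $G$ is killed by $2$, then Lemma \ref{involution} and Proposition \ref{index} give
\[
2\leq\irr(Y\times\pp^m)\leq\irr(Y)\leq2.
\]
Suppose that $G$ is not killed by $2$. By Corollary \ref{cases}, one of Propositions \ref{index}, \ref{plane} and \ref{secant} applies. Together with Proposition \ref{lower}, it gives
\[
3\leq\irr(Y\times\pp^m)\leq\irr(Y)\leq3.
\]
This proves Theorem \ref{main} and Corollary \ref{stable}. \qed

\medskip

The table records the value for each group in Theorem \ref{BM}, together with the construction that attains it.

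\medskip

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$C$ & $p$ & $G$ & $\irr(Y)$ & Construction\\
\hline
smooth & any & $\zz/2\zz$, \ $\zz/2\zz\times\mu_2$ & $2$ & \S\ref{exponent}\\
smooth & any & $\zz/3\zz$, \ $\zz/4\zz$, \ $\zz/6\zz$ & $3$ & \S\ref{fixed}\\
smooth & $\neq3$ & $\zz/3\zz\times\zz/3\zz$ & $3$ & \S\ref{exponent}\\
smooth & $\neq2$ & $\zz/4\zz\times\zz/2\zz$ & $3$ & \S\ref{last}\\
\hline
cuspidal & $3$ & $\mu_3$, \ $\alpha_3$, \ $F[3]$ & $3$ & \S\ref{exponent}\\
cuspidal & $3$ & $\mu_3\times\zz/2\zz$, \ $\alpha_3\times\zz/2\zz$ & $3$ & \S\ref{fixed}\\
\hline
cuspidal & $2$ & $\mu_2$, \ $\alpha_2$, \ $F[2]$ & $2$ & \S\ref{exponent}\\
cuspidal & $2$ & $\mu_4$, \ $\mu_2\times\zz/3\zz$, \ $\alpha_2\times\zz/3\zz$ & $3$ & \S\ref{fixed}\\
cuspidal & $2$ & $\mu_4\times\zz/2\zz$ & $3$ & \S\ref{last}\\
\hline
\end{tabular}
\end{center}

\subsection{The order of the canonical bundle}

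It remains to prove Corollary \ref{canonical}. Since $\omega_B$ is trivial, $\omega_Y\cong\omega_{Y/B}$. The pullback of $\omega_{Y/B}$ to $C\times F$ is $\omega_C\boxtimes\oo_F$. This is a trivial line bundle, and $G$ acts on its space of sections through $\chi$. By descent, $2K_Y\sim0$ if and only if $\chi^2=1$ on $G$. This holds whenever $G$ is killed by $2$, which gives the first assertion.

Now suppose that $G$ is not killed by $2$. If $G$ contains $\mu_3$ or $\mu_4$, then by Theorem \ref{BM} and Lemma \ref{cuspfixed} it contains such a subgroup that fixes a smooth point. In that case $\chi^2\neq1$ on $G$, by Lemma \ref{character}. The groups in Theorem \ref{BM} that are not killed by $2$ and contain neither $\mu_3$ nor $\mu_4$ are exactly those described in Corollary \ref{canonical}. Each of them is unipotent, or is the product of a unipotent group and $\zz/2\zz$. A unipotent group has no nontrivial characters, so $\chi^2=1$ on these groups. \qed

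\end{document}
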